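\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of pure discrete spectrum]{A short proof of pure discrete spectrum for a class of Pisot substitution tiling systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of Barge's theorem that the tiling flow of a primitive Pisot substitution has pure discrete spectrum whenever the substitution is injective on initial letters and constant on final letters. The proof constructs no quotient tiling space and makes no use of the maximal equicontinuous factor. It also shows that the condition on final letters can be relaxed to strong coincidence on suffixes.
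\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A primitive substitution $\phi$ on a finite alphabet $\A$ generates a space $\Omega_\phi$ of tilings of the line, on which $\R$ acts by translation. A basic question, with motivation in diffraction and in numeration, is whether this flow has {\em pure discrete spectrum}, that is, whether it is measurably a rotation of a compact abelian group. For this the inflation of $\phi$ has to be a Pisot number (\cite{S}), in which case $\phi$ is called a {\em Pisot substitution}. The Thue--Morse substitution shows that more is needed. According to the Pisot substitution conjecture (see \cite{ABBLS}), irreducibility of the characteristic polynomial of the abelianization is enough. This was proved for two letters in \cite{BD,HS}, and proofs in general have recently been announced (see \cite[Remark 1.1]{BMNST}). Nothing below depends on them.

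Barge (\cite{B1}) found a sufficient condition of another kind, which allows reducible substitutions and so is not contained in the conjecture. Call $\phi$ {\em injective on initial letters} if the words $\phi(a)$, $a\in\A$, begin with distinct letters, and {\em constant on final letters} if they all end with the same letter.

\medskip
\noindent{\bf Theorem} (Barge; Theorem \ref{main} below): Let $\phi$ be a primitive Pisot substitution, injective on initial letters and constant on final letters. Then $(\Omega_\phi,\R)$ has pure discrete spectrum.
\medskip

The only proof we know of is the one in \cite{B1}, whose scheme is used again in \cite{B2} for $\beta$-substitutions. It starts from the description of the maximal equicontinuous factor in \cite{BK}. It then collapses an equivalence relation on $\Omega_\phi$, shows by means of a criterion from \cite{BSW} that the quotient is the tiling space of a new substitution satisfying the same hypotheses, and reaches a contradiction there.

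The proof given here is direct and works with $\phi$ alone. Write $P\approx Q$ when the patches $P$ and $Q$ are made to agree, at a dense set of points, by repeated substitution. There are three steps.

\begin{enumerate}
\item Injectivity on initial letters gives a continuation principle. If $P$ and $Q$ share a tile, then $P\approx Q$ persists as one moves to the right, until one meets a point $s$ at which $P$ looks, from the left, like a tile ending at $s$.

\item The Pisot condition bounds the number of overlapping patches that substitution can never bring to agree. Take a largest such family and compare it with a translate of itself by a suitable $p>0$. The condition on final letters lets at most one member be stopped, in the sense of (1), at any given point, and maximality carries that member along with the rest. Consequently $T\approx T-p$ for a tiling $T\in\Omega_\phi$ fixed by substitution.

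\item A single such $p$ forces pure discrete spectrum.
\end{enumerate}

Much of this is borrowed. The largest family in (2) is a hands-on form of the coincidence rank of \cite{BKw,BK}, and the use of its maximality at a repeated configuration is the idea of Barge and Diamond (\cite{BD}), as adapted in \cite[Lemma 3.11]{B1}. The relation $\approx$ is the dense eventual coincidence of \cite{BSW,B1}. Step (3) is Solomyak's overlap argument (\cite[Section 6]{S}), which we reproduce for completeness. What is new is step (1), which replaces the whole quotient construction. Its chains of tiles resemble those defining the relation $\bar R$ of \cite{B1}, for which a delicate finiteness statement must be proved. Ours are only ever extended to the right of a fixed vertex, so their endpoints are sums of tile lengths and are discrete for free.

Section \ref{background} recalls the standard facts that we assume, and Section \ref{proof} contains the proof. In Section \ref{applications} we record consequences, among them a stronger form of the theorem that we have not seen elsewhere.

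\section{Background and Notation}\label{background}

Let $\phi$ be a primitive substitution on $\A=\{1,\ldots,d\}$. Its {\em inflation} $\lambda>1$ is the Perron--Frobenius eigenvalue of its abelianization. Let $(\omega_1,\ldots,\omega_d)$ be a positive left eigenvector, and put $L:=\max_a\omega_a$ and $\delta:=\min_a\omega_a$. A {\em tile} $\rho_a+x$ is the half-open interval $[x,x+\omega_a)$, its {\em support}, labeled by $a$. It {\em starts} at $x$ and {\em ends} at $x+\omega_a$. A {\em patch} is a set of tiles whose supports partition an interval, possibly unbounded, and a {\em tiling} is a patch with support $\R$. A single tile counts as a patch. The tile of a patch $P$ that contains $t$ is denoted $P(t)$. If $\phi(a)=a_1\cdots a_k$, then $\Phi(\rho_a+x)$ is the patch of tiles labeled $a_1,\ldots,a_k$, in this order, that fills $[\lambda x,\lambda(x+\omega_a))$. The map $\Phi$ acts on patches tile by tile.

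We use the following standard consequences of primitivity (see \cite{S,AP}).

\begin{enumerate}
\item[(P1)] After $\phi$ is replaced by a power, there is a tiling $T$, with a tile starting at $0$, such that $\Phi(T)=T$ and each finite subpatch of $T$ has a translate in some $\Phi^n(\rho_a)$. The {\em tiling space} $\Omega_\phi$ is the closure of $\{T-t:t\in\R\}$ in the local topology. It does not depend on the power or on $T$, and it carries a unique translation invariant probability measure $\mu$.

\item[(P2)] For each $C$ there is an $\ell$ with this property: within any interval of length $\ell$ in its support, any patch $\Phi^n(\tau)$, $\tau$ a tile, contains a translate of every subpatch of $T$ of length at most $C$.
\end{enumerate}
Pure discrete spectrum means that the eigenfunctions of the translation action span a dense subspace of $L^2(\mu)$.

Patches $P$ and $Q$ whose supports contain $t$ are {\em eventually coincident at $t$}, written $P\sim_tQ$, if $(\Phi^nP)(\lambda^nt)=(\Phi^nQ)(\lambda^nt)$ for some $n\ge0$, and hence for all larger $n$. This is an equivalence relation, and it depends only on $P(t)$ and $Q(t)$. If it holds at $t$, then it holds throughout some $[t,t+\epsilon)$.

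For an open interval $I$ in both supports, we write {\em $P\approx Q$ on $I$} if $P\sim_tQ$ for a dense set of $t\in I$. That set then contains a dense open subset of $I$, so this too is an equivalence relation. Each of the statements
$$P\approx Q \text{ on } I,\qquad P+y\approx Q+y \text{ on } I+y,\qquad \Phi P\approx\Phi Q \text{ on }\lambda I$$
implies the others. We say that $P\approx Q$ {\em at $s^+$} (resp., {\em at $s^-$}) if $P\approx Q$ on some interval $(s,s+\epsilon)$ (resp., $(s-\epsilon,s)$).

If $\phi$ is constant on final letters and $\sigma,\sigma'$ end at the same point, then $\Phi\sigma$ and $\Phi\sigma'$ have the same last tile. All we will need from this hypothesis is the following consequence, which is unaffected by passing to a power of $\phi$:
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{any two tiles that end at the same point $s$ are}\\
\text{eventually coincident at points arbitrarily close to $s$.}
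\end{gathered}
\end{equation}

\section{Proof of the Main Theorem}\label{proof}

Throughout this section $\phi$ is primitive, Pisot, and injective on initial letters. Passing to a power, we assume that $\phi(a)$ begins with $a$ for every $a$, and that $T=\Phi(T)$ is as in (P1). The $\omega_a$ can be chosen in $\Q(\lambda)$, and after a change of scale we assume that they lie in $\Z[\lambda]$. A patch is {\em integral} if the endpoints of its tiles lie in $\Z[\lambda]$. In particular, $T$ is integral.

We begin with the continuation principle.

\begin{lemma}\label{continuation}
Let $P$ and $Q$ be patches that share a tile starting at $x$. Suppose that $s>x$ lies in both supports and that $P\approx Q$ on $(x,s)$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $P\approx Q$ at $s^+$;
\item[(ii)] $P\approx\sigma$ at $s^-$ for some tile $\sigma$ that ends at $s$.
\end{enumerate}
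\end{lemma}

\begin{proof}
We may take $x=0$. The finite sums of tile lengths form a set $Y=\{0=y_0<y_1<\cdots\}$ with $y_k\to\infty$. All tiles in this proof have their endpoints in $Y$.

Since $\phi(a)$ begins with $a$, the union $R_a:=\bigcup_n\Phi^n(\rho_a)$ is a patch with support $[0,\infty)$, and $\Phi(R_a)=R_a$. So if $\rho_a\approx\rho_b$ at $0^+$, then repeated application of $\Phi$ gives $R_a\approx R_b$ on all of $(0,\infty)$. For such $a,b$ and any $y\in Y$, call $R_a+y$ and $R_b+y$ {\em twins}. A {\em chain at $y_k$} is a sequence of one or more tiles containing $y_k$, in which any two neighbors are the tiles at $y_k$ of some pair of twins. If $e\ge y_{k+1}$ is the first point at which a tile of the chain ends, then all tiles of the chain are $\approx$-equivalent on $(y_k,e)$.

We claim that whenever $y_k<s$ there is a chain at $y_k$ from $P(y_k)$ to $Q(y_k)$. For $k=0$, use the shared tile. Suppose we have such a chain at $y_k$, and that $y:=y_{k+1}<s$. If none of its tiles ends at $y$, it is also a chain at $y$ from $P(y)$ to $Q(y)$. Otherwise, follow it from $P(y_k)$ as far as the first tile that ends at $y$. Replace that tile by its successor in the twin through which it was reached, or in $P$ if the tile is $P(y_k)$ itself. The result is a chain at $y$ from $P(y)$ to a tile $\rho_a+y$. Starting from the other end, we get a chain at $y$ from $Q(y)$ to a tile $\rho_b+y$. Because $y<s$,
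$$\rho_a+y\approx P\approx Q\approx\rho_b+y\quad\text{at }y^+.$$
Thus $R_a+y$ and $R_b+y$ are twins, and the two chains join into one. This proves the claim.

Now take the chain at $y_k$, where $y_k<s\le y_{k+1}$. If one of its tiles ends at $s$, we have (ii). If none does, then $e>s$ and we have (i).
\end{proof}

The Pisot hypothesis enters only through the next, familiar, lemma.

\begin{lemma}\label{finite}
There is a finite set $E\subset\R$ with the following property. Given integral tiles $\tau$ and $\tau'$, for all sufficiently large $n$ the starting points of any two overlapping tiles $\sigma\in\Phi^n\tau$ and $\sigma'\in\Phi^n\tau'$ differ by an element of $E$.
\end{lemma}

\begin{proof}
Let $G\subset\Z[\lambda]$ be the finite set of starting points of the tiles in the patches $\Phi(\rho_a)$. If $\tau$ and $\tau'$ start at $x$ and $x'$, the difference in question has the form
$$z=\lambda^n(x-x')+\sum_{k=0}^{n-1}\lambda^k(g_k-g_k'),\qquad g_k,g_k'\in G,$$
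and $|z|<L$. Every embedding of $\Q(\lambda)$ in $\mathbb{C}$ other than the identity sends $\lambda$ into the open unit disk. Under it, the first term tends to $0$ and the sum is bounded by a constant $K$ that depends only on $\phi$. Let $E$ consist of the finitely many elements of $\Z[\lambda]$ all of whose conjugates have modulus at most $\max(L,K+1)$.
\end{proof}

\begin{proposition}\label{period}
If \eqref{star} holds, then there is a positive $p\in\Z[\lambda]$ such that $T\approx T-p$ on $\R$.
\end{proposition}

\begin{proof}
Call patches {\em separated} on an open interval, contained in all their supports, if no two of them are eventually coincident at any point of it. Suppose that $r$ integral patches are separated on $I$, and fix $t\in I$. Their images under $\Phi^n$ have $r$ distinct tiles at $\lambda^nt$, so $r\le d\cdot\#E$ by Lemma \ref{finite}. Let $r\ge1$ be as large as possible. Shrinking $I$, we may suppose that the patches are single tiles $\tau_1,\ldots,\tau_r$.

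Put $N:=(d\cdot\#E)^r$ and $C:=(N+1)L$, and let $\ell$ be given by (P2) for subpatches of length at most $C+2L+1$. Let $P_i:=\Phi^n\tau_i$ and $(u,v):=\lambda^nI$, with $n$ so large that $v-u>2C+\ell$ and that Lemma \ref{finite} applies to every pair $\tau_i,\tau_j$. For $t\in(u,v)$, the tuple $(P_1(t),\ldots,P_r(t))$ then takes at most $N$ values up to translation. So among the points $u+kL$, $1\le k\le N+1$, there are $t_0<t_1$ such that, for some $p\in\Z[\lambda]$,
$$P_i(t_1)=P_i(t_0)+p\quad\text{for all }i.$$
Since $|p-(t_1-t_0)|<L$, we have $0<p<C$. Put $Q_i:=P_i-p$. Then $P_i$ and $Q_i$ share the tile $P_i(t_0)$, and each of the integral families $P_1,\ldots,P_r$ and $Q_1,\ldots,Q_r$ is separated on $(t_0,v-p)$.

Let $s\in(t_0,v-p]$ be largest such that $P_i\approx Q_i$ on $(t_0,s)$ for every $i$. We claim that $s=v-p$. Suppose not, and apply Lemma \ref{continuation} to each pair $P_i,Q_i$.

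Alternative (ii) holds for at most one index. Indeed, suppose that $P_i\approx\sigma$ and $P_j\approx\sigma'$ on $(s-\epsilon,s)\subset(t_0,s)$, where $\sigma$ and $\sigma'$ end at $s$. By \eqref{star}, $\sigma\sim_t\sigma'$ throughout some subinterval of $(s-\epsilon,s)$. Hence $P_i\sim_tP_j$ for some $t$ there, and $i=j$.

So there are an index $j$ and an interval $J=(s,s+\epsilon)\subset(t_0,v-p)$ such that $P_i\approx Q_i$ on $J$ for all $i\ne j$. Every open subinterval of $J$ contains an open interval $J'$ throughout which $P_i\sim_tQ_i$ for all $i\ne j$. By the maximality of $r$, the patches $P_1,\ldots,P_r,Q_j$ are not separated on $J'$, so $Q_j\sim_tP_i$ for some $i$ and some $t\in J'$. If $i\ne j$, this gives $Q_j\sim_tQ_i$, which is impossible. Hence $Q_j\sim_tP_j$. We conclude that $P_j\approx Q_j$ on $J$ as well, contrary to the choice of $s$. The claim follows.

In particular, $P_1\approx P_1-p$ on $(u+C,v-C)$. For any $t\in\R$, whether $T\approx T-p$ on $(t,t+1)$ depends only on the patch formed by the tiles of $T$ that meet $[t,t+1+C]$. By (P2), $P_1$ contains a translate of this patch within $(u+C,v-C)$. Therefore $T\approx T-p$ on $\R$.
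\end{proof}

\begin{proposition}[cf.\ {\cite[Section 6]{S}}]\label{spectrum}
If $T\approx T-p$ on $\R$ for some positive $p\in\Z[\lambda]$, then $(\Omega_\phi,\R)$ has pure discrete spectrum.
\end{proposition}

\begin{proof}
Let $T_n:=T-\lambda^np=\Phi^n(T-p)$, so that $T\approx T_n$ on $\R$. An {\em overlap of level $n$} is a pair of overlapping tiles $\sigma\in T$, $\sigma'\in T_n$, and its support is the intersection of their supports. Up to translation there are finitely many overlaps of level $0$, and each overlap of level $n$ arises from one of these by applying $\Phi^n$. By Lemma \ref{finite} there are finitely many of all levels together. So there is an $m\ge1$ such that $\Phi^m\sigma$ and $\Phi^m\sigma'$ have a tile in common, for every overlap $(\sigma,\sigma')$. This tile fills at least the fraction $\eta:=\delta/(\lambda^mL)$ of the inflated support of the overlap.

The set $Z_n:=\{t:T(t)\ne T_n(t)\}$ is a disjoint union of supports of overlaps. We have just seen that $Z_{n+m}\subset\lambda^mZ_n$ omits at least the fraction $\eta$ of each of these supports, once inflated. Hence $Z_{km}$ has upper density at most $(1-\eta)^k$. Put $\theta:=\lambda^m$ and
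$$X_k:=\{S\in\Omega_\phi:S(0)\ne(S-\theta^kp)(0)\},$$
so that $T-t\in X_k$ exactly when $t\in Z_{km}$. A tiling in the boundary of $X_k$ has a tile starting at $0$ or at $\theta^kp$, so this boundary is $\mu$-null. Unique ergodicity now gives $\mu(X_k)\le(1-\eta)^k$.

Let $f$ be a bounded Borel function of $S\in\Omega_\phi$ that depends only on the tiles $S(j\delta)$ with $j\in\Z$, $|j|\le M$, for some $M$. Such functions are dense in $L^2(\mu)$, since every tile contains a point of $\delta\Z$. We have $f(S-\theta^kp)=f(S)$ unless $S-j\delta\in X_k$ for one of these $j$. So the spectral measure $\nu$ of $f$ satisfies
\begin{align*}
\int_\R\sum_{k}|e^{2\pi i\xi\theta^kp}-1|^2\,d\nu(\xi)&=\sum_k\|f(\,\cdot-\theta^kp)-f\|_2^2\\
&\le4\|f\|_\infty^2(2M+1)\sum_k\mu(X_k)<\infty.
\end{align*}
Thus $\nu$ is carried by the set of $\xi$ for which there are integers $n_k$ with $\xi\theta^kp-n_k\to0$. As Pisot observed, this set is countable: from some $k_0$ on, $n_{k+1}$ is the integer nearest to $\theta n_k$, so the pair $(k_0,n_{k_0})$ determines $\xi=\lim n_k/(\theta^kp)$. Hence $\nu$ is purely atomic, and $f$ lies in the closed span of the eigenfunctions.
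\end{proof}

\begin{theorem}\label{main}
Let $\phi$ be a primitive Pisot substitution, injective on initial letters and constant on final letters. Then $(\Omega_\phi,\R)$ has pure discrete spectrum.
\end{theorem}

\begin{proof}
Constancy on final letters gives \eqref{star}. Apply Propositions \ref{period} and \ref{spectrum}.
\end{proof}

\section{Applications}\label{applications}

\subsection{Strong coincidence}

Say that $\phi$ has {\em strong coincidence on suffixes} if for all $a,b\in\A$ there are $n\ge1$ and $c\in\A$ such that $\phi^n(a)=\cdots cw$ and $\phi^n(b)=\cdots cw'$, where the possibly empty words $w$ and $w'$ have the same total tile length. This holds under the suffix form of the strong coincidence condition of Arnoux and Ito (\cite{AI}), and whenever a power of $\phi$ is constant on final letters.

\begin{theorem}\label{strong}
Let $\phi$ be a primitive Pisot substitution that is injective on initial letters and has strong coincidence on suffixes. Then $(\Omega_\phi,\R)$ has pure discrete spectrum.
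\end{theorem}

\begin{proof}
By hypothesis, any two tiles that end at the same point are eventually coincident somewhere. If $\sigma$ and $\sigma'$ end at $s$, apply this to the last tiles of $\Phi^k\sigma$ and $\Phi^k\sigma'$. It follows that $\sigma\sim_t\sigma'$ for some $t$ within $L/\lambda^k$ of $s$. So \eqref{star} holds, and Propositions \ref{period} and \ref{spectrum} apply.
\end{proof}

For example, the substitution $1\mapsto1312$, $2\mapsto2321$, $3\mapsto312$ has inflation $2+\sqrt3$ and satisfies these hypotheses, with $n=1$ and $c=3$. None of its powers is constant on final letters.

\subsection{$\beta$-substitutions and continued fraction substitutions}

The applications in \cite[Section 4]{B1} follow as they do there, and we recall one of them. Let $\beta$ be a Pisot simple Parry number, with greedy expansion $1=a_1\beta^{-1}+\cdots+a_n\beta^{-n}$, where $a_1,a_n\ne0$. Define $\phi_\beta(i):=(i+1)1^{a_i}$ for $i<n$ and $\phi_\beta(n):=1^{a_n}$. This substitution is primitive with inflation $\beta$, its initial letters are a cyclic permutation of the alphabet, and every word $\phi_\beta^n(i)$ ends with $1$. Theorem \ref{main} therefore applies to $\phi_\beta^n$.

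\begin{corollary}[\cite{B1}]
The flow $(\Omega_{\phi_\beta},\R)$ has pure discrete spectrum for every Pisot simple Parry number $\beta$.
\end{corollary}

For the Arnoux--Rauzy, Brun, and Jacobi--Perron substitutions we refer to \cite[Section 4.2]{B1}. The case of an arbitrary Pisot number $\beta$ needs further arguments, which are given in \cite{B2}.

\end{document}
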